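\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

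\title{\sc A Short Proof of the Correlation Structure and Resonant Pairs for Arithmetic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cammarota, Maffucci, Marinucci and Rossi determined the high-energy correlations and partial correlations among boundary lengths and nodal intersection numbers of Arithmetic Random Waves. They found \emph{resonant pairs} of levels, at which the partial correlation tends to one. We give a short proof that treats all these functionals at once. Counting zeros by a winding number with a square integrable density disposes of the higher Wiener chaoses, and the correlations then follow from one trigonometric identity. In dimension $2$ we use no earlier variance asymptotics or chaos computation. The same argument gives the result in dimension $3$, where one known variance is quoted.
\end{abstract}

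\section{Introduction}

Arithmetic Random Waves, the Gaussian Laplace eigenfunctions of the flat torus, were introduced in \cite{ORW,RuW08}. The variance of their nodal length was found in \cite{KKW}, and it was shown in \cite{MPRW} that this variance is carried by the fourth Wiener chaos. Later work dealt with non-zero levels \cite{CMR}, with nodal intersections against a curve \cite{RuW16,RoW}, and with dimension $3$ \cite{BM,Cam,MafR}.

At a non-zero level, the length fluctuates mainly because the $L^2$ norm of the wave does. On the sphere, the lengths at different levels remain fully correlated after the norm is regressed out \cite{MarR}. Cammarota, Maffucci, Marinucci and Rossi \cite{CMMR} discovered that on the torus this happens only for special pairs of levels. They also computed the full correlation and partial correlation matrices, nodal intersections included.

Their proof has two layers. For each functional it imports a variance asymptotic, which rests on a study of the two-point Kac--Rice function and its singular set, together with a formula for the leading chaos. It then evaluates the covariances by separate moment computations. The purpose of this paper is to replace both layers, by means of two observations.

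First, the number of zeros of a function $f$ on an interval equals, up to an error of at most one, the number of clockwise half-turns of $f+if'|f'|$. For Gaussian $f$ the angular speed of this path is square integrable, which just fails for the usual path $f+if'$. One application of Arcones' inequality therefore bounds all chaoses of order at least six, at every level. Neither a two-point function nor a singular set appears.

Second, each functional is an average, over tangent directions, of the same one-dimensional quantity. A single formula thus gives all the leading terms, and each partial correlation at the fourth-chaos scale is the cosine of the angle between two explicit vectors in $\R^4$.

The theorems below are those of \cite{CMMR}, and several ideas in the proof have earlier sources. Exact integral formulas for the number of zeros are due to Angst and Poly \cite{AP} (see also \cite{Jub}); Lemma \ref{lem:wind} is a variant chosen for its integrability. Averaging over directions to simplify chaos expansions is due to Stecconi and Todino \cite{ST}, and the one-dimensional expansion is classical \cite{KL}. The reduction of the fourth chaos to a quadratic form in the variables $|a_\lambda|^2-1$ comes from \cite{MPRW}. Lattice sums like those of Appendix \ref{app} were estimated in \cite{RoW}.

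\section{Background and notation}

\subsection{Arithmetic random waves}

Let $d\in\{2,3\}$, $\Tb^d=\R^d/\Z^d$ and $e(t)=e^{2\pi it}$. Put $\Lambda=\{\lambda\in\Z^d:|\lambda|^2=n\}$ and $N=|\Lambda|$, and let $\mu_n$ be the uniform probability on the points $\theta_\lambda=\lambda/\sqrt n$. The Arithmetic Random Wave is
\[
T(x)=N^{-1/2}\sum_{\lambda\in\Lambda}a_\lambda e(\lambda\cdot x),
\]
where the $a_\lambda$ are standard complex Gaussians, independent except that $a_{-\lambda}=\overline{a_\lambda}$. Since $\Lambda$ is invariant under signed permutations of the coordinates,
\begin{equation}\label{iso}
\int(\theta\cdot v)^2\,d\mu_n(\theta)=1/d\qquad\text{for every unit vector }v.
\end{equation}
Set $\omega=2\pi\sqrt{n/d}$ and $T_v=\omega^{-1}\partial_vT$. Then $T(x)$ and $T_v(x)$ are independent standard Gaussians. For $d=2$ we write $\theta=e^{i\psi}$; the number $\eta_n=\int e^{4i\psi}d\mu_n$ is real.

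All limits are taken along sequences of energies with $N\to\infty$, and implied constants do not depend on $n$. Let $\Delta_n$ be the least distance between distinct points of $\Lambda$. For $d=2$ and $\delta>0$, the sequence is \emph{$\delta$-separated} if $\Delta_n\gg n^{1/4+\delta}$.

For $\bl=(\lambda_1,\dots,\lambda_q)\in\Lambda^q$ let $k(\bl)=\lambda_1+\dots+\lambda_q$. A pair or quadruple is \emph{paired} if it is a permutation of some $(\lambda,-\lambda)$ or $(\lambda,-\lambda,\lambda',-\lambda')$. We use the following facts about lattice points.
\begin{itemize}
\item[(A2)] For $d=2$ we have $N=n^{o(1)}$, by the divisor bound, and $O(N^{7/2})$ sextuples have sum zero \cite[Section 2]{BB}.
\item[(A3)] For $d=3$ we always assume $n\not\equiv0,4,7\pmod 8$. Then $\mu_n$ tends to the uniform measure \cite{Duke,DS}. At most $N^{7/4+o(1)}$ unpaired quadruples and at most $N^{11/3+o(1)}$ sextuples have sum zero \cite[Theorems 1.6 and 1.7]{BM}.
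\end{itemize}

\subsection{Geometry of level sets}\label{sec:geo}

Let $\Sigma$ be the whole torus, a curve in $\Tb^2$ with nowhere zero curvature, or a surface in $\Tb^3$ with nowhere zero Gauss curvature. Curves and surfaces are fixed, smooth and compact, possibly with boundary. With $j=\dim\Sigma$, we study
\[
V=V(T)=\mathcal H^{j-1}\{x\in\Sigma:T(x)=u\}.
\]
For $\Sigma=\Tb^2$ this is the boundary length $\Lc^u$, and $u\in\R$ is arbitrary. In the other cases $u=0$, and $V$ is the number $\Zc(\cC)$ of nodal intersections with a curve $\cC$, the nodal area $\Ac$, or the nodal intersection length $\Mc$ on a surface.

We write $\av{\cdot}$ for the average over $(x,v)$, where $x$ is uniform on $\Sigma$ and $v$ is a uniform unit tangent vector at $x$. On a curve with arc-length parametrization $\gamma:[0,L]\to\Tb^2$ we take $(x,v)=(\gamma(t),\dot\gamma(t))$. The average over two independent points $(x,v)$, $(x',v')$, possibly on different manifolds, is $\aav{\cdot}$. For $d=2$ we write $v=e^{i\varphi}$.

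Call $V$ \emph{balanced} if $\av{(\theta\cdot v)^2}=1/d$ for every unit vector $\theta$. Clearly $\Lc^u$ and $\Ac$ are balanced. A curve is \emph{static} if
\[
\Bc_\cC(\mu):=L^2\int\av{(\theta\cdot v)^2}^2\,d\mu(\theta)
\]
equals $L^2/4$ for every probability measure $\mu$. Taking point masses shows that this holds exactly when $\Zc(\cC)$ is balanced. We call $\cC$ \emph{non-static}, along a given sequence, if $4\Bc_\cC(\mu_n)-L^2$ is bounded away from zero.

For a surface with unit normal $\nu$, put $\cI_q(\Sigma)=\aav{(\nu\cdot\nu')^q}$. The surface is \emph{static} if $\cI_2(\Sigma)=1/3$. Now $\cI_2(\Sigma)$ is the squared Hilbert--Schmidt norm of the matrix $\av{\nu\nu^\top}$, whose trace is one. For a static surface this matrix is therefore $I/3$. Hence $\av{vv^\top}=\frac12(I-\av{\nu\nu^\top})=I/3$, and $\Mc$ is balanced.

Almost surely $u$ is a regular value of $T|_\Sigma$. For a deterministic real $h$ in the eigenspace, the Kac--Rice formula for the mean reads
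\begin{equation}\label{KR}
\E V(T+h)=\frac1{\sqrt{2\pi}}\int_\Sigma e^{-(u-h(x))^2/2}\,\E|\nabla_\Sigma(T+h)(x)|\,dx;
\end{equation}
see \cite[Chapter 6]{AW} for both facts. For $y\in\R^j$, the mean of $|y\cdot v|$ over unit vectors $v$ is $|y|/c_j$, where $c_1=1$, $c_2=\pi/2$, $c_3=2$. In particular
\begin{equation}\label{mean}
m:=\E V=c_j|\Sigma|\,\omega\,e^{-u^2/2}/\pi\asymp\sqrt n .
\end{equation}

\subsection{Chaos expansion}

Let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$. Error terms that are random variables are measured in this norm. We write $U[q]$ for the projection of $U$ on the $q$-th Wiener chaos, and $U[\ge q]=\sum_{l\ge q}U[l]$. The Wick product $\wick{X_1\cdots X_q}$ of centred jointly Gaussian variables is $(X_1\cdots X_q)[q]$. We need three standard facts; see \cite{Jan} for the first two.
\begin{itemize}
\item[(G1)] The monomials $a_\bl:=\wick{a_{\lambda_1}\cdots a_{\lambda_q}}$ are orthogonal unless their indices agree up to order, and $\|\sum c_\bl a_\bl\|^2\le q!\sum|c_\bl|^2$.
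\item[(G2)] A square integrable $U=U(T)$ is determined by the entire function $h\mapsto\E U(T+h)$. The Taylor term of degree $q$ corresponds to $U[q]$, and a product of linear forms in $h$ corresponds to the Wick product of the same forms in $T$.
\item[(G3)] (Arcones' inequality, cf.\ \cite[Lemma 1]{Arc}.) Let $Y,Y'$ be jointly Gaussian standard vectors, and let $\rho$ be the operator norm of $\E[YY'^\top]$. If $U$ is a function of $Y$ and $U'$ is a function of $Y'$, then
\[
\big|\E\big(U[\ge q]\,U'[\ge q]\big)\big|\le\rho^q\,\|U\|\,\|U'\| .
\]
\end{itemize}
To see (G3), rotate $Y$ and $Y'$ so that $\E[YY'^\top]$ is diagonal, and expand in Hermite polynomials.

\section{Main results}

\subsection{Correlations in the $2$-dimensional case}

Whenever a statement involves a static curve, the sequence of energies is assumed to be $\delta$-separated. Otherwise we assume only $N\to\infty$.

Put $p(u)=u^4-4u^2$ and $\kappa=\kappa_1+i\kappa_2=\av{e^{4i\varphi}}$. To a balanced functional, that is, a boundary length or the intersection number of a static curve, we attach the vector
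\[
w(V)=\Big(\sqrt8\,p(u),\ 1+\eta_n\kappa_1,\ \eta_n+\kappa_1,\ \sqrt{1-\eta_n^2}\,\kappa_2\Big).
\]
On the torus $\kappa=0$. On a curve $\varphi$ is strictly monotone, so $|\kappa|<1$. Thus $|w(V)|\ge1-|\kappa|>0$, and we may define
\[
\Gamma_n(V,V')=\frac{w(V)\cdot w(V')}{|w(V)|\,|w(V')|}.
\]

\begin{theorem}\label{thm:corr}
Let $\cC$ be a non-static curve and $\cC'$ a static curve.
\begin{enumerate}
\item If $u,u'\ne0$, then $\Corr(\Lc^u,\Lc^{u'})\to1$, while the correlation of $\Lc^u$ with each of $\Lc^0$, $\Zc(\cC)$, $\Zc(\cC')$ tends to $0$.
\item The correlation of $\Zc(\cC)$ with each of $\Lc^0$, $\Zc(\cC')$ tends to $0$.
\item If $V,V'$ are balanced and both have level zero, then $\Corr(V,V')=\Gamma_n(V,V')+o(1)$.
\end{enumerate}
\end{theorem}

\subsubsection{Static and doubly static curves}

The limits in \cite{CMMR} are written in terms of
\begin{align*}
\cI_4'&=\av{\cos^4\varphi+\sin^4\varphi-6\cos^2\varphi\sin^2\varphi}=\kappa_1,\\
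\cI_4&=\aav{\cos^4(\varphi-\varphi')}=\tfrac38+\tfrac12|\av{e^{2i\varphi}}|^2+\tfrac18|\kappa|^2 .
\end{align*}
A curve is static exactly when $\av{e^{2i\varphi}}=0$. In that case $|\kappa|^2-1=4(2\cI_4-1)$ and $|w|^2=2(1+\eta_n\kappa_1)^2+(1-\eta_n^2)(|\kappa|^2-1)$. So if $\eta_n\to\eta$, part 3 gives
\[
\Corr(\Lc^0,\Zc(\cC'))\to f_{\cC'}(\eta):=\frac{1+2\eta\cI_4'+\eta^2}{\sqrt2\,\sqrt{1+\eta^2}\,\sqrt{2(1-\eta^2)(2\cI_4-1)+(1+\eta\cI_4')^2}} .
\]
A curve $\cC''$ is \emph{doubly static} if $\cI_4=3/8$, that is, if it is static and $\kappa=0$. Then $w(\Zc(\cC''))=w(\Lc^0)$. Hence $\Corr(\Lc^0,\Zc(\cC''))\to1$, and these two functionals have the same limiting correlations with all the others.

\subsection{Partial correlations in the $2$-dimensional case}

Let $V^*$ be the residual of $V$ after linear regression on a constant and on $\int_{\Tb^2}T^2$. The \emph{partial correlation} of $V$ and $V'$ is $\Corr(V^*,V'^*)$.

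\begin{theorem}\label{thm:part}
Let $V,V'$ be balanced functionals in dimension $2$, with means $m,m'$. Then both $\Cov(V^*,V'^*)$ and $\Cov(V[4],V'[4])$ equal
\begin{equation}\label{main}
\frac{mm'}{64N^2}\,\big(w(V)\cdot w(V')+o(1)\big).
\end{equation}
In particular $\Corr(V^*,V'^*)=\Gamma_n(V,V')+o(1)$. If $\cC$ is non-static, then $\Corr(V^*,\Zc(\cC)^*)\to0$.
\end{theorem}

\begin{corollary}[Resonant pairs]\label{cor}
The partial correlation of $\Lc^{u_1}$ and $\Lc^{u_2}$ tends to $1$ if and only if $u_1^4-4u_1^2=u_2^4-4u_2^2$, that is, if and only if $u_1=\pm u_2$ or $u_1^2+u_2^2=4$.
\end{corollary}

\subsubsection{Discussion}

If $\eta_n\to\eta$, the partial correlation of $\Lc^{u_1}$ and $\Lc^{u_2}$ tends to
\[
M(u_1,u_2;\eta)=\frac{8p(u_1)p(u_2)+1+\eta^2}{\sqrt{8p(u_1)^2+1+\eta^2}\,\sqrt{8p(u_2)^2+1+\eta^2}},
\]
and that of $\Lc^u$ and $\Zc(\cC')$ tends to $M(0,u;\eta)f_{\cC'}(\eta)$. The function $a(u)$ of \cite{CMMR} is $p(u)/4+1/8$. With this substitution, Theorems \ref{thm:corr} and \ref{thm:part} give every entry of the two matrices in \cite[Sections 3.1 and 3.2]{CMMR}, and both fourth-chaos covariances stated there. The resonance corollary of \cite{CMMR} is printed with the symbol $\Corr$; its context and proof show that the partial correlation is meant.

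\subsection{The $3$-dimensional case}

Following \cite[Definition 1.6]{MafR}, a sequence is \emph{well separated} if, for $q=2,4,6$, the sum of $|k(\bl)|^{-2}$ over the $\bl\in\Lambda^q$ with $k(\bl)\ne0$ is $o(N^{q-2})$. Along such a sequence, a static surface satisfies \cite[Theorem 1.8]{MafR}
\begin{equation}\label{varM}
\Var(\Mc)\sim\frac{\pi^2|\Sigma|^2}{9600}\,\big(81\,\cI_4(\Sigma)+35\big)\,\frac n{N^2}.
\end{equation}
As in \cite{CMMR}, we take this variance as known. It is used only for the next theorem.

\begin{theorem}\label{thm:3d}
For a static surface $\Sigma$, along a well separated sequence,
\[
\Cov(\Ac,\Mc)\sim\frac{8\pi|\Sigma|}{375}\,\frac n{N^2},\qquad
\Corr(\Ac,\Mc)\to\frac{16}{\sqrt{405\,\cI_4(\Sigma)+175}} .
\]
\end{theorem}

\subsection{Plan of the paper}

Section \ref{sec:red} reduces the functionals to explicit polynomials. The theorems are deduced in Sections \ref{sec:2d} and \ref{sec:3d}. Appendix \ref{app} contains one lattice point estimate.

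\section{A Common Reduction for All the Functionals}\label{sec:red}

\subsection{Zeros as a winding number}

Define
\[
F(a,b,c)=\frac{|b|^3-2a|b|c}{\pi(a^2+b^4)},\qquad F_{x,v}=F\big(T(x)-u,\,T_v(x),\,T_{vv}(x)\big).
\]
Here $\omega^2T_{vv}$ is the second derivative of $T$ along the line $x+tv$ if $\Sigma$ is a torus, and along $\gamma$ if $\Sigma$ is a curve.

\begin{lemma}\label{lem:wind}
Let $\Sigma$ be a torus or a curve. Then $\|F_{x,v}\|\ll1$ uniformly in $(x,v)$, and almost surely
\[
V=c_j|\Sigma|\,\omega\,\av{F_{x,v}}+\varepsilon,
\]
where $\varepsilon=0$ for a torus and $|\varepsilon|\le1$ for a curve. In particular $V\in L^2(\mathbb P)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Fbound}
|F(a,b,c)|\le(1+|c|)(a^2+b^4)^{-1/4}\le(1+|c|)\,|ab|^{-1/3}.
\end{equation}
Since $T$ and $T_v$ are independent standard Gaussians, $\E|(T-u)T_v|^{-8/9}$ is a finite constant. The variance of $T_{vv}$ is bounded. H\"older's inequality with exponents $4$ and $4/3$ now gives $\|F_{x,v}\|\ll1$.

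Let $f\in C^2[0,\ell]$ have no double zero, and let $A$ be a continuous argument of the non-vanishing $C^1$ path $f+if'|f'|$. Then $A'=-\pi F(f,f',f'')$. The zeros of $f$ are the times when $A\in\frac\pi2+\pi\Z$, and at those times $A'=-1/|f'|<0$. So $A$ crosses each of these values at most once, and only downwards. It follows that
\begin{equation}\label{count}
\Big|\#\{f=0\}-\int_0^\ell F(f,f',f'')\,dt\Big|\le1 .
\end{equation}
For a curve, apply this to $f(t)=T(\gamma(t/\omega))$ on $[0,\omega L]$.

For a torus, let $S=\{T=u\}$, with unit normal $\nu$. The map $S\times[0,\ell]\to\Tb^d$, $(y,t)\mapsto y-tv/\omega$, has Jacobian $|\nu\cdot v|/\omega$. The preimages of $x$ correspond to the zeros of $f(t)=T(x+tv/\omega)-u$. By Sard's theorem these zeros are simple for almost every $x$. By the area formula their number, averaged over $(x,v)$, is $\ell V/(c_d\omega)$. Averaging \eqref{count} thus gives $|V/(c_d\omega)-\av{F_{x,v}}|\le1/\ell$, and we let $\ell\to\infty$.
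\end{proof}

\subsection{The paired terms}

Let $\Pi$ be the orthogonal projection on the span of the monomials $a_\bl$ with $\bl$ a paired pair or quadruple. Put $\xi_\lambda=\wick{a_\lambda a_{-\lambda}}=|a_\lambda|^2-1$ and
\[
s=\frac1N\sum_\lambda\xi_\lambda=\int_{\Tb^d}T^2-1,\qquad
D=D(v)=\frac1N\sum_\lambda\big(d(\theta_\lambda\cdot v)^2-1\big)\xi_\lambda .
\]
The $\xi_\lambda$ have variance one, and are independent except that $\xi_{-\lambda}=\xi_\lambda$. With \eqref{iso} this gives
\begin{equation}\label{sD}
\E s^2=2/N,\qquad \E[sD(v)]=0,\qquad \E[D(v)D(v')]=g(v,v')/N,
\end{equation}
where
\[
g(v,v')=2\int\big(d(\theta\cdot v)^2-1\big)\big(d(\theta\cdot v')^2-1\big)\,d\mu_n(\theta).
\]
We define $\wick{\xi_\lambda\xi_{\lambda'}}=\wick{a_\lambda a_{-\lambda}a_{\lambda'}a_{-\lambda'}}$ and extend bilinearly. This equals $\xi_\lambda\xi_{\lambda'}$ unless $\lambda'=\pm\lambda$. Hence, if each $X_i$ is $s$ or some $D(v)$,
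\begin{equation}\label{wick}
\E\big[\wick{X_1X_2}\;\wick{X_3X_4}\big]=\E[X_1X_3]\,\E[X_2X_4]+\E[X_1X_4]\,\E[X_2X_3]+O(N^{-3}).
\end{equation}
The error comes from the $O(N)$ terms in which all four frequencies agree up to sign.

\begin{lemma}\label{lem:pair}
Let $V$ be a square integrable functional from Section \ref{sec:geo}, and put $Q_V=\Pi V[4]$. Then
\begin{align}
\Pi V[2]&=\frac m2\big(u^2s+\av D\big),\label{two}\\
Q_V&=\frac m8\,\wick{\big(p(u)s^2+2(u^2-2)s\av D-\av{D^2}\big)}+O(mN^{-3/2}).\label{four}
\end{align}
In particular $\|Q_V\|\ll m/N$. If $V,V'$ are balanced, with levels $u,u'$, then $\av D=0$ for both, and
\begin{equation}\label{gram}
\E[Q_VQ_{V'}]=\frac{mm'}{64N^2}\Big(8p(u)p(u')+2\aav{g^2}+O(1/N)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write the norm in \eqref{KR} as an average over directions. This gives $\E V(T+h)=m\av{\Psi(h,h_v)}$, where $h_v=\omega^{-1}\partial_vh$ and, for a standard Gaussian $G$,
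\[
\Psi(a,b)=e^{ua-a^2/2}\,\frac{\E|G+b|}{\E|G|}=\Big(\sum_{l\ge0}H_l(u)\frac{a^l}{l!}\Big)\Big(1+\frac{b^2}2-\frac{b^4}{24}+\cdots\Big).
\]
Here $H_l$ are the Hermite polynomials, and the second factor is the even function with value $1$ at $0$ and second derivative $e^{-b^2/2}$. Let $\Psi_q$ be the part of $\Psi$ of degree $q$. By (G2),
\begin{equation}\label{chaos}
V[q]=m\,\av{\wick{\Psi_q(T,T_v)}} .
\end{equation}

Keeping only the paired frequencies, we find $\Pi\,\wick{T^2}=s$, $\Pi\,\wick{T_v^2}=s+D$ and $\Pi\,\wick{TT_v}=0$. Four factors can be paired in three ways, and only $O(N)$ quadruples are paired in more than one way. So by (G1), up to errors $O(N^{-3/2})$,
\[
\Pi\,\wick{T^4}=3\,\wick{s^2},\qquad \Pi\,\wick{T^2T_v^2}=\wick{s(s+D)},\qquad \Pi\,\wick{T_v^4}=3\,\wick{(s+D)^2}.
\]
Thus $\Pi\,\wick{\Psi_2}=\frac12(H_2(u)s+s+D)$ and, with the same error,
\[
\Pi\,\wick{\Psi_4}=\tfrac18\,\wick{\big(H_4(u)s^2+2H_2(u)s(s+D)-(s+D)^2\big)} .
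\]
Since $H_2(u)=u^2-1$ and $H_4+2H_2-1=p$, we obtain \eqref{two} and \eqref{four}. The remaining claims follow from \eqref{sD} and \eqref{wick}.
\end{proof}

\subsection{The remainder}

\begin{proposition}\label{prop}
Let $V$ be $\Lc^u$, or $\Ac$, or $\Zc(\cC)$ along a $\delta$-separated sequence. Then
\[
\|V-m-\Pi V\|=o(\sqrt n/N).
\]
\end{proposition}

\begin{proof}
For $k\in\Z^d$, put $\beta(k)=\mathbf 1_{\{k=0\}}$ if $\Sigma$ is a torus, and $\beta(k)=(1+|k|)^{-1}$ if $\Sigma$ is a curve. For polynomials $P$ of bounded degree with bounded coefficients,
\begin{equation}\label{osc}
|\av{P(v)e(k\cdot x)}|^2\ll\beta(k).
\end{equation}
On a torus this is orthogonality. On a curve with nowhere zero curvature it is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}. Let
\[
R_q=N^{-q}\sum_{\bl}\beta(k(\bl)),
\]
where the sum runs over the unpaired $\bl\in\Lambda^q$ for $q=2,4$, and over all of $\Lambda^6$ for $q=6$. By Lemma \ref{lem:lattice}, each $R_q$ is $o(N^{-2})$.

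\emph{Orders below six.} By \eqref{chaos},
\[
V[q]=mN^{-q/2}\sum_{\bl\in\Lambda^q}\av{P_\bl(v)e(k(\bl)\cdot x)}\,a_\bl,
\]
with polynomials $P_\bl$ as in \eqref{osc}. Hence (G1) gives $\|V[q]-\Pi V[q]\|^2\ll nR_q$ for $q=2,4$.

The odd chaoses vanish. For $u=0$ this holds because $V$ is even in $T$. For $\Sigma=\Tb^2$ it holds because an odd number of frequencies cannot sum to zero. Indeed, after dividing $\Lambda$ by a power of $2$ we may assume $4\nmid n$. Then every frequency has odd coordinate sum if $n$ is odd, and odd first coordinate if $n$ is even.

\emph{Orders six and above.} For a multi-index $\alpha$ let $r_\alpha(z)=N^{-1}\sum_\lambda\theta_\lambda^\alpha\,e(\lambda\cdot z)$. We claim that
\begin{equation}\label{tail}
\big|\E\big(F_{x,v}[\ge6]\,F_{x',v'}[\ge6]\big)\big|\ll\sum_{|\alpha|\le4}|r_\alpha(x-x')|^6 .
\end{equation}
The vector $(T,T_v,T_{vv})$ may be nearly degenerate. We therefore add standard Gaussians $G$ and $G'$, independent of each other and of $T$, to $T_{vv}(x)$ and $T_{v'v'}(x')$ respectively. Since $F$ is affine in its last argument, the two projections in \eqref{tail} change by terms $UG$ and $U'G'$, with $U,U'$ functions of $T$. So the left side is unchanged. The norms stay bounded, by \eqref{Fbound}.

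The covariance matrix of $(T,T_v,T_{vv}+G)$ has bounded entries and determinant at least one, so its inverse is bounded. The covariances between this vector and its counterpart at $(x',v')$ are linear combinations, with bounded coefficients, of the $r_\alpha(x-x')$ with $|\alpha|\le4$. Standardizing both vectors and applying (G3) proves \eqref{tail}.

Expanding the sixth power, and using $\Lambda=-\Lambda$ and \eqref{osc},
\[
\aav{|r_\alpha(x-x')|^6}\le N^{-6}\sum_{\bl\in\Lambda^6}|\av{e(k(\bl)\cdot x)}|^2\ll R_6 .
\]
Lemma \ref{lem:wind} now gives $\|V[\ge6]\|^2\ll nR_6+\|\varepsilon\|^2$. The term $\varepsilon$ occurs only for curves, where $\|\varepsilon\|\le1=o(\sqrt n/N)$ by (A2).
\end{proof}

\section{Correlations and Partial Correlations in Dimension $2$}\label{sec:2d}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Since $s$ lies in the range of $\Pi$, \eqref{sD} and \eqref{two} give $\Cov(V,s)=\frac12mu^2\,\E s^2$ for every functional, balanced or not. Thus
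\begin{equation}\label{res}
V^*=V-m-\tfrac12mu^2s .
\end{equation}
If $V$ is balanced, Proposition \ref{prop} shows that $V^*$ and $V[4]$ both equal $Q_V+o(\sqrt n/N)$. It remains to evaluate \eqref{gram}.

We have $2(\theta\cdot v)^2-1=\cos2(\psi-\varphi)$, so $g=\cos2(\varphi-\varphi')+\eta_n\cos2(\varphi+\varphi')$. Squaring,
\[
2g^2=1+\eta_n^2+2\eta_n(\cos4\varphi+\cos4\varphi')+\cos4(\varphi-\varphi')+\eta_n^2\cos4(\varphi+\varphi').
\]
Averaging, with $\kappa'$ the parameter of $V'$,
\[
2\aav{g^2}=(1+\eta_n\kappa_1)(1+\eta_n\kappa_1')+(\eta_n+\kappa_1)(\eta_n+\kappa_1')+(1-\eta_n^2)\kappa_2\kappa_2' .
\]
This proves \eqref{main}. In particular $\|V^*\|\asymp\sqrt n/N$, and the formula for $\Corr(V^*,V'^*)$ follows.

Now let $Z=\Zc(\cC)$ with $\cC$ non-static. Its mean is $L\sqrt{2n}$, so \eqref{two}, \eqref{sD} and \eqref{iso} give
\[
\|Z^*\|^2\ge\|\Pi Z[2]\|^2=\frac{nL^2}{N}\int\big(2\av{(\theta\cdot v)^2}-1\big)^2d\mu_n=\frac nN\big(4\Bc_\cC(\mu_n)-L^2\big)\gg\frac nN .
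\]
On the other hand $\E[Q_VZ^*]=\E[Q_VQ_Z]=O(n/N^2)$. Since $V^*=Q_V+o(\|V^*\|)$, we conclude that $\Corr(V^*,Z^*)=O(N^{-1/2})+o(1)$. Proposition \ref{prop} was not applied to $Z$, so $\cC$ requires no separation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
By \eqref{res}, a functional of level zero is uncorrelated with $s$ and satisfies $V^*=V-m$. Parts 2 and 3 are therefore cases of Theorem \ref{thm:part}. For $u\ne0$ we have $\Lc^u-m=\frac12mu^2s+O(m/N)$, while $\|s\|=\sqrt{2/N}$. So the standardized $\Lc^u$ equals $s/\|s\|+o(1)$, which gives part 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The partial correlation is $M(u_1,u_2;\eta_n)+o(1)$, and $M(u_1,u_2;\eta)$ is the cosine of the angle between the vectors $(\sqrt8\,p(u_i),1,\eta,0)$. It equals $1$ if $p(u_1)=p(u_2)$. Otherwise it is less than $1$ for every $\eta\in[-1,1]$, and uniformly so by compactness. Finally, $p(u_1)-p(u_2)=(u_1^2-u_2^2)(u_1^2+u_2^2-4)$.
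\end{proof}

\section{Nodal Area and Nodal Intersections in Dimension $3$}\label{sec:3d}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Let $t=v\cdot v'$. The mean of $(\theta\cdot v)^2(\theta\cdot v')^2$ over the unit sphere is $(1+2t^2)/15$. By (A3), therefore, $g\to\frac45(3t^2-1)$ uniformly. For the functional $\Ac$ the direction $v$ is uniform on the sphere, so $t$ is uniform on $[-1,1]$ whatever $v'$ is. Hence $\aav{g^2}\to64/125$.

Let $V'$ be $\Ac$ or $\Mc$. Both are balanced, and $\Var(V')\ll n/N^2$ by Proposition \ref{prop} and \eqref{varM} respectively. Proposition \ref{prop} for $\Ac$, together with \eqref{gram}, gives
\[
\Cov(\Ac,V')=\E[Q_{\Ac}Q_{V'}]+o(n/N^2)\sim\frac{2\,\E\Ac\;\E V'}{125N^2}.
\]
By \eqref{mean}, $\E\Ac=4\sqrt{n/3}$ and $\E\Mc=\pi|\Sigma|\sqrt{n/3}$. This yields the stated covariance, and also $\Var(\Ac)\sim32n/(375N^2)$. Dividing by the two standard deviations gives the correlation.
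\end{proof}

\appendix
\section{Proof of the auxiliary lemma}\label{app}

\begin{lemma}\label{lem:lattice}
In each case of Proposition \ref{prop}, $R_q=o(N^{-2})$ for $q=2,4,6$.
\end{lemma}

\begin{proof}
On a torus $R_2=0$, and for $\Tb^3$ the other two bounds are (A3). Let $d=2$, and put $K=\Delta_n^2/(6\sqrt n)$, so that $0<K\le\Delta_n$. We first show that
\begin{equation}\label{gap}
|k(\bl)|\ge K\qquad\text{for every unpaired pair or quadruple }\bl .
\end{equation}
For a pair, or a quadruple with two opposite entries, $k(\bl)$ is a non-zero difference of two frequencies, so $|k(\bl)|\ge\Delta_n$. In the remaining case, view the $\lambda_i$ as complex numbers of modulus $\sqrt n$. Then
\[
(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)=\frac{\lambda_1\lambda_2\lambda_3}{n}\big(|\lambda_1+\lambda_2+\lambda_3|^2-|\lambda_4|^2\big).
\]
The right side has modulus at most $4n|k(\bl)|$. Each factor on the left has modulus at least $\Delta_n$. One of them has modulus at least $2\sqrt n/3$, because a signed sum of the three is $2\lambda_1$. This proves \eqref{gap}. For $\Tb^2$ we get $R_4=0$, which is Zygmund's observation \cite{Zyg}, and $R_6\ll N^{-5/2}$ by (A2).

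For a curve, $\delta$-separation gives $K\gg n^{2\delta}$, which outgrows every power of $N$. So $R_2,R_4\le1/K=o(N^{-2})$.

Next, only $O(N^4)$ sextuples satisfy $|k(\bl)|<K/2$. Indeed, if $\lambda_5+\lambda_6=0$, then the first four entries are paired by \eqref{gap}, which leaves $O(N^3)$ sextuples. Otherwise the first four entries determine $\{\lambda_5,\lambda_6\}$: for a second choice $\{\lambda_5',\lambda_6'\}$, the quadruple $(\lambda_5,\lambda_6,-\lambda_5',-\lambda_6')$ is paired by \eqref{gap}.

The number of sextuples with a given sum $k$ is a Fourier coefficient of the non-negative function $(\sum_\lambda e(\lambda\cdot x))^6$. It is thus largest at $k=0$, where it is $O(N^{7/2})$ by (A2). Splitting the sum at $|k|=N^{1/4}$ and $|k|=K/2$, we obtain
\[
N^6R_6\ll N^{7/2}\sum_{|k|\le N^{1/4}}\frac1{1+|k|}+\frac{N^4}{N^{1/4}}+\frac{N^6}K\ll N^{15/4}=o(N^4).\qedhere
\]
\end{proof}

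\end{document}
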